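\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{PP}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Tr}{\operatorname{Tr}}
\title{Finding most likely Delaunay triangulations\\
of Gaussian points is $\FP^{\NP^{\PP}}$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How hard is it to find the most probable Delaunay triangulation of independent standard Gaussian sites? De Castro proved that the problem is NP-hard. We show that, with the accuracy written in binary, it is complete for $\FP^{\NP^{\PP}}$. Unless the polynomial hierarchy collapses, no polynomial-time algorithm finds a mode even with an oracle for satisfiability. The proof shows that every counting function occurs, up to an affine change and a small error, as the list of probabilities of the leading triangulations. It follows that evaluating the probability of one triangulation is \#P-hard and that comparing two is PP-hard. Approximation is easier. An NP oracle suffices for the factor $1-\varepsilon$, and without an oracle a single sample attains the factor $2^{-O(n)}$, close to the known barrier $2^{-n^{1-\epsilon}}$. On the line, sorting the means always gives a most probable Delaunay path. These results answer two questions of de Castro.
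\end{abstract}

\section{Introduction}

Let $X_i=\mu_i+Z_i$, $1\le i\le n$, be planar sites with rational centres $\mu_i$ and independent standard Gaussian displacements $Z_i$. The \emph{type} of a sample is the set of label triples of its Delaunay triangles. Write $p(T)$ for the probability of the type $T$ and $p_*$ for the largest such probability. A type attaining $p_*$ is a \emph{mode}. A configuration is \emph{generic} if it has no three collinear and no four cocircular points.

Suri, Verbeek and Y{\i}ld{\i}z~\cite{svy} asked about most likely Delaunay triangulations. De Castro~\cite[Theorem~4]{dc} proved that finding a mode is NP-hard, as is finding a type of probability at least $2^{-n^{1-\epsilon}}p_*$. This does not locate the problem, because each candidate has to be scored by an integral in $2n$ dimensions. Indeed, he left open whether comparing two given types is in NP~\cite[Section~6]{dc}.

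We determine the complexity. Finding a type of probability at least $p_*-\varepsilon$, with $\varepsilon$ written in binary, is complete for $\FP^{\NP^{\PP}}$, the class of functions computable in polynomial time with an $\NP^{\PP}$ oracle (Theorem~\ref{thm:main}). Finding an exact mode is therefore hard for this class. By Toda's theorem~\cite{toda}, one call to a modal solver then decides any problem in the polynomial hierarchy. Comparing two types is PP-hard, so it is not in NP unless the hierarchy collapses to NP. Evaluating $p(T)$ is \#P-hard.

All three lower bounds come from a universality theorem (Theorem~\ref{thm:universal}). For any function $f(x)$ that counts the solutions of a circuit with signs, we construct sites whose leading types $T_x$ have probabilities close to $p_0+\lambda f(x)$. The difficulty is that correlations between diagonals decay with distance, so local terms would normally conceal any global count. We remove the local terms by symmetry. The two coordinates of a displacement act as two parity checks, which lets signals cross in the plane, and a gadget with exact reflection symmetries couples four coordinates at a time. The probability of $T_x$ becomes a sum over the words of an arbitrary binary linear code. We choose a code whose dominant nonzero words are the computations of the circuit.

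The reduction uses exponentially small relative differences, and it has to. With an NP oracle, the factor $1-\varepsilon$ can be reached in randomized time polynomial in $1/\varepsilon$ (Proposition~\ref{prop:oracle}). Without an oracle, the triangulation of one sample has probability at least $2^{-O(n)}p_*$, with any fixed confidence (Theorem~\ref{thm:sample}). Counting types gives only $2^{-O(n\log n)}$, and the triangulation of the centres can be that poor~\cite[Proposition~2]{dc}. Thus the exponent $1-\epsilon$ in de Castro's hardness factor cannot be raised above one unless $\NP=\mathrm{RP}$.

On the line, sorting the means gives a $1/2$-approximation to the most probable Delaunay path, and it is exact for four sites or symmetric means~\cite[Proposition~3]{dc}. De Castro asked whether a most probable path can always be found in polynomial time. We prove that sorting is always exact (Theorem~\ref{thm:line}).

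Park and Darwiche~\cite{pd} proved that marginal MAP inference in Bayesian networks is $\NP^{\PP}$-complete. Their input specifies arbitrary conditional probability tables, whereas ours consists only of points. Counting hardness is known for volumes of polytopes~\cite{df} and for the distribution of the area of a stochastic hull~\cite{pl}. Khanimov and Sharir~\cite{ks} linearized the incircle test at cocircular points. From de Castro~\cite{dc} we take the use of cocircular quadrilaterals as biased linear tests and the passage from such tests to generic centres. The code adapts the tensor construction of Austrin and Khot~\cite{ak}. Theorem~\ref{thm:sample} is related to work on preprocessing imprecise points~\cite{ls,hkls}. That work bounds the cost of reconstruction up to a constant factor, while we need the entropy up to an additive $O(n)$.

\section{How good is a single sample?}\label{sec:sample}

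Sites with nearby centres are almost exchangeable, which limits the probability of every type. We show that, up to a constant per site, this is the only source of uncertainty. Let $z_i\in\Z^2$ be a lattice point nearest to $\mu_i$, and let $n_z$ count the labels with $z_i=z$. Logarithms are natural, and $H$ denotes Shannon entropy.

\begin{theorem}\label{thm:sample}
Let $T$ be the type of one sample of $n\ge3$ sites, and put $h=\sum_z\log n_z!$. For an absolute constant $C$,
\[
 h-Cn\le\log(1/p_*)\le H(T)\le h+Cn .
\]
Consequently $\Prob\{p(T)\ge e^{-2Cn/\delta}p_*\}\ge1-\delta$ for every $0<\delta<1$.
\end{theorem}

\begin{proof}
The middle inequality follows from $p(T)\le p_*$. The last assertion is Markov's inequality for the nonnegative variable $\log(p_*/p(T))$.

\emph{The modal probability.} Since $\|x-z_i\|^2\le2\|x-\mu_i\|^2+1$, the density of $X_i$ is at most three times that of $N(z_i,2I_2)$. Under the product of the latter laws, labels with equal $z_i$ are exchangeable. An automorphism of a type is determined by the image of one directed hull edge, so there are at most $2n$ of them. The orbit of a type under the exchanges therefore has at least $e^h/(2n)$ members, and $p_*\le3^n\,2n\,e^{-h}$.

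\emph{Rounding the sample.} Let $y_i$ be the lattice point nearest to $X_i$, and let $m_z$ count the labels with $y_i=z$. Gibbs' inequality against weights proportional to $e^{-\|d\|^2}$ shows that a $\Z^2$-valued variable $D$ has entropy at most $\E\|D\|^2+O(1)$. Hence $H(y_1,\ldots,y_n)=O(n)$. For a fixed sample and a uniform label $J$, the inequality $H(z_J)\le H(y_J)+H(y_J-z_J)$ gives
\[
 \sum_zm_z\log m_z\le\sum_zn_z\log n_z+\sum_i\|y_i-z_i\|^2+O(n).
\]
The right side has expectation $h+O(n)$. It suffices to describe $T$ to a decoder who knows the $y_i$ by a prefix code of expected length $\sum_zm_z\log m_z+O(n)$, measured in natural units.

\emph{Nearest neighbours.} Fix a generic sample and a set $I$ of $k\ge4$ labels. For $i\in I$, let $N_i$ consist of the $j\in I\setminus\{i\}$ with
\[
 \|y_i-y_j\|\le3+\min_{l\in I\setminus\{i\}}\|y_i-y_l\| .
\]
Rounding changes each distance by at most $\sqrt2$, so $N_i$ contains the nearest neighbour of $X_i$ in $I$. Suppose $j\in N_i\cap N_{i'}$ with $i\ne i'$, and $y_i,y_{i'}$ lie in one cone of angle $\pi/6$ with apex $y_j$, at distances $r\ge r'\ge7$. Then $\|y_i-y_{i'}\|\le r-r'+\pi r'/6<r-3$, contradicting $j\in N_i$. Thus, for fixed $j$, the points $y_i$ with $j\in N_i$ take $O(1)$ values. It follows that $\sum_{i\in I}|N_i|/m_{y_i}=O(k)$, and so
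\begin{equation}\label{eq:nn}
 \sum_{i\in I}\log|N_i|\le\sum_{i\in I}\log m_{y_i}+O(k).
\end{equation}

\emph{The code.} Insert the sites in an independent uniform order known to the decoder, locating each through its nearest neighbour as in~\cite{bm}. Regard each hull edge as an unbounded triangle whose circumdisk is the outer half-plane. Suppose $i$ is the last of the first $k$ labels $I$. First name its nearest neighbour $j$ within $N_i$. The triangles whose circumdisks contain $X_i$ determine the new type. They form an edge-connected set of size at most $\deg_I(i)$ that includes a triangle at $j$. We describe this set by one bit for each triangle at $j$, followed by one bit for each triangle met in a search across edges. Since $\deg_{I\setminus\{i\}}(j)\le\deg_I(j)+\deg_I(i)$, this takes $O(\deg_I(i)+\deg_I(j))$ bits. A site is the nearest neighbour of at most six others, so these costs sum to $O(k)$ over $i\in I$.

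Given $I$, its last label is uniform. By \eqref{eq:nn}, the expected total length is at most $\sum_i\log m_{y_i}+O(n)=\sum_zm_z\log m_z+O(n)$.
\end{proof}

Sampling can be done with finitely many bits by the following result, which we also use for the upper bounds in Section~\ref{sec:class}.

\begin{lemma}[{\cite[Lemma~22]{dc}}]\label{lem:round}
There is an algorithm, running in time polynomial in $\ell$ and the length of the centres, that maps $2n\ell$ bits to a type or a failure symbol. On uniform bits its output is within total variation distance $n^42^{-\ell}$ of $p$.
\end{lemma}

\section{Sorting Gaussian means on the line is always exact}\label{sec:line}

A Delaunay path on the line is an order of the labels up to reversal. Sorting maximizes the probability of the order but minimizes that of its reverse, so the two contributions have to be compared together.

\begin{theorem}\label{thm:line}
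For independent Gaussian sites on the line with a common variance, the path that lists the means in nondecreasing order is a most probable Delaunay path.
\end{theorem}

Normalize to unit variance and means $d_1\le\cdots\le d_n$ with sum zero. For $z\in\R^n$ put $g_k(z)=z_{k+1}-z_k$ and $s_k(z)=\sum_{i>k}z_i$. Summation by parts gives
\begin{equation}\label{eq:abel}
 c\cdot z=\sum_{k=1}^{n-1}s_k(c)\,g_k(z)\qquad\text{whenever }\textstyle\sum_ic_i=0 .
\end{equation}
Let $Z$ be the increasing order statistics of $n$ standard normal variables. Write $G_k=g_k(Z)$ and $D_k=s_k(d)\ge0$.

\begin{lemma}\label{lem:gaps}
Let $J\subseteq\{1,\ldots,n-1\}$. Conditionally on any values of the gaps $G_k$ with $k\notin J$, the sum $\sum_{k\in J}D_kG_k$ is stochastically at most the unconditioned variable $d\cdot Z$.
\end{lemma}

\begin{proof}
We approximate both laws by smooth ones and couple two diffusions. Work in the hyperplane of vectors with sum zero. The centred version of $Z$ has density proportional to $e^{-\|z\|^2/2}$ on the cone where all $g_k\ge0$. Let $v$ have the prescribed gaps outside $J$ and zero gaps in $J$. It is sorted, so $s_k(v)\ge0$. By \eqref{eq:abel}, the conditioned vector minus $v$ has density proportional to
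\[
 \exp\Bigl(-\tfrac12\|z\|^2-\sum_{k\in J}s_k(v)g_k(z)\Bigr)
\]
on the face of the cone where $g_k=0$ for $k\notin J$. On this face, $d\cdot z$ is the sum in the statement.

For $M>0$ put $\widetilde V_k(a)=M\min(a,0)^2$. Put $V_k(a)=\widetilde V_k(a)+s_k(v)a$ for $k\in J$ and $V_k(a)=Ma^2$ for $k\notin J$. These functions are convex and satisfy $V_k'\ge\widetilde V_k'$. As $M\to\infty$, the law with density proportional to $\exp(-\|z\|^2/2-\sum_kV_k(g_k(z)))$ converges weakly to the law on the face. The corresponding law for $\widetilde V$ converges to the law on the cone.

Fix $M$, let $B$ be a Brownian motion in the hyperplane, and consider
\[
 \mathrm dz=-\Bigl(z+\sum_kV_k'(g_k(z))(e_{k+1}-e_k)\Bigr)\mathrm dt+\sqrt2\,\mathrm dB,
 \qquad z(0)=0 .
\]
Define $\tilde z$ in the same way from $\widetilde V$ and the same $B$. Both potentials are strongly convex with Lipschitz gradients, so these Langevin diffusions converge in law to the two smooth laws. The differences $\Delta_k=s_k(z)-s_k(\tilde z)$ are continuously differentiable, with $\Delta_0=\Delta_n=0$ and
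\[
 \Delta_k'=-\Delta_k-V_k'(g_k(z))+\widetilde V_k'(g_k(\tilde z)),\qquad
 g_k(z)-g_k(\tilde z)=2\Delta_k-\Delta_{k-1}-\Delta_{k+1}.
\]
Suppose $\max_k\Delta_k$ reaches a level $\varepsilon>0$ for the first time, at the index $k$. Then $g_k(z)\ge g_k(\tilde z)$, so $\Delta_k'\le-\varepsilon$, a contradiction. Hence $\Delta_k\le0$ at all times, and \eqref{eq:abel} gives $d\cdot z-d\cdot\tilde z=\sum_k\Delta_kg_k(d)\le0$. Let $t\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
We may assume $d\ne0$, so that every $D_k$ is positive. If $c$ lists the means along a path, the probability of that path is $2e^{-\|d\|^2/2}\,\E\cosh(c\cdot Z)/n!$~\cite[proof of Proposition~3]{dc}. Since $c$ is a permutation of $d$, we have $-D_{n-k}\le s_k(c)\le D_k$. The expectation is convex in these coefficients, so it is at most its value at some vertex of this box. That value is $\E\cosh(X-X')$, where
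\[
 X=\sum_{k\in J}D_kG_k,\qquad X'=\sum_{k\notin J}D_{n-k}G_k
\]
for some set $J$. We show that $|X-X'|$ is stochastically at most $d\cdot Z$, which proves the theorem. Reversing the gaps preserves their joint law, so the two variables have the same law if $J$ or its complement is empty.

Otherwise condition on the gaps outside $J$, which fixes $X'$. The remaining gaps have a log-concave density. By Pr\'ekopa's theorem~\cite{prekopa}, the conditional survival function $\bar F$ of $X$ is log-concave. Since $\bar F(0)=1$, for $a\ge0$ we obtain
\[
 \bar F(X'+a)\le\bar F(X')\bar F(a)\le\bar F(X')\,\Prob\{d\cdot Z>a\},
\]
using Lemma~\ref{lem:gaps} in the last step. Averaging gives $\Prob\{X-X'>a\}\le\Prob\{X>X'\}\Prob\{d\cdot Z>a\}$. Reversing the gaps gives the same bound with $X$ and $X'$ exchanged. Their sum is the required comparison.
\end{proof}

\section{Realizing Gaussian tests as Delaunay diagonals}\label{sec:geometry}

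We return to the plane. For a Boolean circuit $Q(x,y)$ with $x\in\{0,1\}^k$, put
\[
 f_Q(x)=\sum_y(-1)^{Q(x,y)} .
\]

\begin{theorem}\label{thm:universal}
Given $Q$, one can compute in polynomial time generic rational centres and a rational $\lambda>0$ with the following properties. There are distinct types $T_x$, $x\in\{0,1\}^k$, and a real number $p_0$ such that
\[
 |p(T_x)-p_0-\lambda f_Q(x)|\le\lambda/8\qquad\text{for every }x .
\]
Every other type has probability less than $\min_xp(T_x)-\lambda$. The map $x\mapsto T_x$ and its inverse are computable in polynomial time.
\end{theorem}

The proof is completed in Section~\ref{sec:code}. This section replaces triangulations by linear tests on a fixed disk packing.

Place \emph{large} disks of radius $1$ at the points of $2\Z^2$ and \emph{small} disks of radius $\sqrt2-1$ at the points of $(1,1)+2\Z^2$. Their interiors are disjoint, and each small disk touches four large ones. The centre of a disk is its \emph{hub}. Its eight boundary points in the axis and diagonal directions are its \emph{ports}, so tangent disks share a port. Every hub and port carries an independent standard planar Gaussian vector.

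Fix a rational $0<\beta<1/2$. A \emph{test} consists of a hub $u$, a port $m$ of its disk, a rational \emph{strength} $\alpha>0$, a sign $\sigma=\pm1$ and a rational \emph{bias} $b\in[0,1]$. With $e$ the unit vector from $u$ towards $m$, the test \emph{passes} when
\begin{equation}\label{eq:test}
 b+\sigma\langle e,\alpha Z_u+\beta Z_m\rangle+W>0,
\end{equation}
where $W$ is an independent standard normal variable used by this test alone. A \emph{network} is a finite list of tests with at most two on each pair $(u,m)$. Its \emph{outcome} records which tests pass.

\begin{lemma}\label{lem:realize}
There is $\alpha_0\in(0,\beta)$, depending only on $\beta$, with the following property. Given a network with strengths at most $\alpha_0$ and a rational $0<\varepsilon<1$, one can compute generic rational centres in polynomial time, together with an injection from outcomes to types. The image of the random outcome is within total variation distance $\varepsilon$ of $p$. The injection and its inverse are computable in polynomial time.
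\end{lemma}

\begin{proof}
The sites are the hubs and ports in use and two private sites for each test.

\emph{One cell for each test.} Let $O$ be the circle with diameter $um$. Choose $a_1>a_2>0$ with $a_1-a_2=\beta-\alpha$ and $a_1^2+a_2^2=1$. Since $a_1-a_2<\beta+\alpha<1<a_1+a_2$, there is a nondegenerate triangle with sides $a_1,a_2,\beta+\alpha$. Hence there are distinct unit vectors $n_1,n_2$ with
\[
 a_1n_1-a_2n_2=(\beta+\alpha)e .
\]
They point strictly to the same side of the line $um$, and we may choose that side. Put the private sites $P_1,P_2$ at the points of $O$ with outward normals $n_1,n_2$, and call $u,m,P_1,P_2$ the \emph{cell} of the test. The normals at $u$ and $m$ are $-e$ and $e$, so $(-\alpha,\beta,-a_1,a_2)$ is the affine dependence of the cell.

For four cocircular points with outward normals $n_i$ and affine dependence $(c_i)$, the first variation of the incircle determinant under displacements $z_i$ is a nonzero multiple of $\sum_ic_i\langle n_i,z_i\rangle$~\cite[Section~4.1.2]{dc}. For our cell this sum is
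\begin{equation}\label{eq:variation}
 \langle e,\alpha Z_u+\beta Z_m\rangle+W',\qquad
 W'=-a_1\langle n_1,Z_{P_1}\rangle+a_2\langle n_2,Z_{P_2}\rangle ,
\end{equation}
and $W'$ is standard normal.

\emph{Empty circles.} The closed disk bounded by $O$ lies in the packing disk of $u$ and meets its boundary only at $m$. It therefore contains no other port and no site interior to another packing disk. As $\alpha\to0$, both $n_1$ and $n_2$ tend to $e$. For small $\alpha_0$, the private sites belonging to the other ports of $u$ are thus close to those ports and lie outside $O$.

If two tests use the same pair $(u,m)$, put their private sites on opposite sides of $um$. For each test, replace $O$ by a circle through $u$ and $m$ whose centre is moved slightly towards its own side, and project its private sites onto that circle. The closed circumdisk of each cell now contains only its own four sites.

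\emph{Removing other degeneracies.} Move the hubs, ports and sites $P_1$, one at a time, to nearby rational points off all lines and circles determined by the sites already moved. A line or circle contains at most $2q$ points of a $q\times q$ grid, so a fine grid with $q=O(n^3)$ supplies such a point. Next move each $P_2$ to a nearby rational point of the circle through the other three sites of its cell, avoiding all other lines and circles determined by earlier sites. By induction no further earlier site lies on that circle, so only $O(n^3)$ of its points are excluded. Chords of rational slope through $P_1$ supply the candidates. In the resulting \emph{base} configuration, the only vanishing orientation or incircle determinants are the incircle determinants of the cells. The cells are faces of its Delaunay subdivision, and all other bounded faces are triangles.

Each original coordinate is obtained from the input by a bounded number of arithmetic operations and square roots. Every nonzero distance or determinant used above is therefore at least $2^{-\poly}$. We can accordingly take the successive moves of sizes $2^{-\poly}$, each much smaller than the previous one. They then preserve the empty circles and change the normals and dependence coefficients by less than any prescribed $2^{-\poly}$. The base coordinates have polynomial length.

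\emph{Scaling.} Multiply the base configuration by a large integer $\Lambda$ and shift each $P_2$ by $(\sigma b/a_2)n_2$. This adds $\sigma b$ to \eqref{eq:variation}, and multiplication by $\sigma$ gives \eqref{eq:test} with $W=\sigma W'$. A last tiny move on a grid makes the centres rational and generic.

Let $N$ count the tests. Outside an event of probability $\varepsilon/2$, all displacements have length $O(\log(n/\varepsilon))$. With $\Lambda=2^{\poly}$ and sufficiently small moves, every nonzero base determinant then keeps its sign. Each cell determinant, suitably normalized, is also within $\varepsilon/(2N)$ of the left side of \eqref{eq:test}. That side has density below $1/2$, so all cell determinants have the signs of their tests outside another event of probability $\varepsilon/2$. On the remaining event, the type is the base subdivision with the diagonal of each cell selected by its test. This defines the injection.
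\end{proof}

\section{Wires and diamonds with exact sign symmetries}\label{sec:gadgets}

We assemble tests into components. Given the vectors at the large hubs, the probability that all tests of a component pass is a function of a few coordinates, called its \emph{kernel}. We need kernels that are unchanged when an even number of these coordinates change sign.

Let $\theta,\gamma,\eta$ be positive rational constants, chosen in Lemma~\ref{lem:constants}, and let $t>0$ be small. For a standard normal variable $G$, put
\[
 S(y)=\Phi(\theta+y)\Phi(\theta-y),\quad
 U(y)=\E S(y+\beta G),\quad
 w(y,z)=\E[S(y+\beta G)S(z+\beta G)],
\]
where $\Phi$ is the normal distribution function. The functions $S$ and $U$ are even, and $w(y,z)=w(z,y)=w(-y,-z)$.

A \emph{clamp} consists of two tests on the same pair $(u,m)$ with equal strength $\alpha$, bias $\theta$ and opposite signs. If its port is otherwise unused, it passes with probability $U(\alpha\langle e,Z_u\rangle)$. A \emph{bar} between tangent disks with hubs $u,v$ consists of one clamp on each side of their common port. It passes with probability $w(\alpha\langle e,Z_u\rangle,\alpha'\langle e,Z_v\rangle)$, where $\alpha,\alpha'$ are the two strengths. There are three kinds of component.

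A \emph{terminal} is one test at an otherwise unused east or west port of a large disk. Its kernel is $\Phi((b\pm\alpha y)/\sqrt{1+\beta^2})$, where $y$ is the horizontal coordinate at the hub.

A \emph{wire} is a bar between two large disks, with both strengths $t$. Its kernel is $w(ty,tz)$, where $y,z$ are the coordinates along the wire. Horizontal and vertical wires through one hub thus use independent coordinates.

A \emph{diamond} joins two horizontally adjacent large hubs $u,v$, with $u$ on the left, through the two small disks that touch both. Join each of these small disks to $u$ and to $v$ by a bar, with strength $t$ at the large hub and $\gamma$ at the small hub. Also put clamps of strength $\eta$ on the east and north ports of both small disks. Writing $M_1,M_2$ for the two diagonal coordinates at a small hub, define
\[
 K(y,z)=\E\Bigl[w(y,\gamma M_1)\,w(z,\gamma M_2)\,
 U\Bigl(\eta\frac{M_1+M_2}{\sqrt2}\Bigr)U\Bigl(\eta\frac{M_1-M_2}{\sqrt2}\Bigr)\Bigr].
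\]
For $Z_u=(a,b)$ and $Z_v=(c,d)$, the kernel of the diamond is $D(ta,tb,tc,td)$, where
\[
 D(a,b,c,d)=K\Bigl(\frac{a+b}{\sqrt2},\frac{c-d}{\sqrt2}\Bigr)
            K\Bigl(\frac{a-b}{\sqrt2},\frac{c+d}{\sqrt2}\Bigr).
\]
All these functions are positive and have bounded derivatives of every order.

\begin{lemma}\label{lem:constants}
The functions $w$ and $D$ are unchanged when an even number of their arguments change sign. There are rational constants $\theta,\beta\in(0,1/2)$ and $\gamma,\eta\in(0,\alpha_0]$ such that:
\begin{enumerate}
\item $\partial_y\partial_zw(0)>0$ and $\partial_a\partial_b\partial_c\partial_dD(0)\ne0$.
\item At $t=0$, the unique most probable outcome of a wire or a diamond is that all its tests pass.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Symmetry.} Replacing $(y,M_1)$ by $(-y,-M_1)$ preserves the first factor in $K$ and exchanges the last two. Thus $K$ is even in $y$, and likewise in $z$. Changing the sign of any one of $a,b,c,d$ therefore turns $D$ into the same function, the one that pairs $a+b$ with $c+d$ and $a-b$ with $c-d$. A second change restores $D$.

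\emph{Mixed derivatives.} For the wire, $\partial_y\partial_zw(0)=\E S'(\beta G)^2>0$. For the diamond, put $\kappa=\partial_y^2\partial_z^2\log K(0,0)$. The term $\kappa y^2z^2/4$ of $\log K$ gives $abcd$ the coefficient $-\kappa/2$ in $\log D$. By symmetry, the only nonconstant terms of lower degree in $\log D$ are squares. The mixed derivative of $D$ is thus $-\kappa D(0)/2$, and we need $\kappa\ne0$.

Write $\log U(y)=u_0+u_2y^2+u_4y^4+O(y^6)$. The product of the two $U$ factors in $K$ equals
\[
 \frac{U(\eta M_1/\sqrt2)^2}{U(0)}\cdot\frac{U(\eta M_2/\sqrt2)^2}{U(0)}
 +3u_4U(0)^2\eta^4M_1^2M_2^2+O(\eta^6\|M\|^6).
\]
The first term contributes a function of $y$ times a function of $z$ to $K$. Apart from terms depending on only one variable, $\log K$ is therefore $3u_4\eta^4J(y)J(z)+O(\eta^6)$, where
\[
 J(y)=\frac{\E[G^2w(y,\gamma G)]}{\E w(y,\gamma G)}
     =1+\gamma^2\frac{w_{zz}(y,0)}{w(y,0)}+O(\gamma^4).
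\]
Both expansions can be differentiated in $y$ and $z$ near zero, since all derivatives of $w$ are bounded. As $w(y,0)$ and $w_{zz}(y,0)$ are even, we obtain
\[
 \kappa=3u_4\eta^4J''(0)^2+O(\eta^6),\qquad
 J''(0)=\gamma^2\,\frac{\E[S^2]\,\E[(S'')^2]-\E[SS'']^2}{\E[S^2]^2}+O(\gamma^4),
\]
with $S$ and $S''$ evaluated at $\beta G$. The numerator is positive by Cauchy--Schwarz. Indeed, $S''$ cannot be a multiple of $S$, because $S$ is positive and tends to zero in both directions. Finally, at $\theta=\beta=0$,
\[
 U(y)=\Phi(y)\Phi(-y)=\frac14\Bigl(1-\frac2\pi y^2+\frac2{3\pi}y^4+O(y^6)\Bigr),
 \qquad u_4=\frac{2(\pi-3)}{3\pi^2}>0 .
\]

\emph{Choice of constants.} Choose $\theta>0$ so small that $u_4>0$ at $\beta=0$. When $t=\beta=\gamma=\eta=0$, the tests are independent and each passes with probability $\Phi(\theta)>1/2$. By continuity, we can choose $\beta>0$ so that $u_4>0$ and item~2 holds for all $\gamma,\eta\le\beta$. Then choose a small $\gamma\le\alpha_0$ with $J''(0)>0$, and a small $\eta\le\alpha_0$ with $\kappa>0$.
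\end{proof}

Fix these constants. Every kernel has the form $F(\alpha y_1,\ldots,\alpha y_j)$ with $j\in\{1,2,4\}$, where $\alpha$ is the strength at the large hubs and $F$ belongs to a fixed finite list. The \emph{weight} of the component is the nonzero number
\[
 \alpha^j\,\partial_1\cdots\partial_jF(0)/F(0).
\]
We write $\omega$ for the weight of a wire, which is a positive constant times $t^2$. The constants $F(0)$ and $\partial_1\cdots\partial_jF(0)$ are Gaussian integrals, in fixed dimension, of fixed polynomials in values of $\Phi$ and its derivatives. Truncation and Taylor expansion compute them to $\ell$ bits in time polynomial in $\ell$.

\section{Encoding a circuit in the words of a linear code}\label{sec:code}

\subsection{The network of a matrix}

Let $A$ be an $r\times s$ matrix over $\F_2$, and let $\mathcal C=\{c\in\F_2^r:cA=0\}$. Designate $k$ of the rows as \emph{free}. Take a rectangle of large disks with $2s$ columns and $2r-1$ levels, and join all vertical neighbours by wires. Row $i$ of $A$ occupies level $2i-1$. On that level, join columns $2j-1$ and $2j$ by a diamond if $A_{ij}=1$, and join all other horizontal neighbours by wires. Distinct diamonds use distinct small disks.

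At the west end of row $i$, put a terminal with bias $\theta$ and strength $\alpha_i\le t$. Its strength and sign will be chosen later. At the east end, put a terminal with strength $t$ and positive sign. Its bias is zero if the row is free and $\theta$ otherwise. For $x\in\{0,1\}^k$, let $o_x$ be the outcome in which all tests of bias $\theta$ pass and the $l$th unbiased terminal passes exactly when $x_l=0$.

Let $N$ count the tests, and let $B$ be the product of $F(0)$ over all components. Let $\rho_i$ be the product of the weights along row $i$, including its terminals. For $c\in\mathcal C$, write $c_{\rm free}$ for its restriction to the free rows, and put
\[
 \nu(c)=4\,\#\Bigl\{(i,j):1\le i<r,\ \sum_{l\le i}c_lA_{lj}=1\Bigr\}.
\]

\begin{lemma}\label{lem:expansion}
If $N$ exceeds an absolute constant and $t\le\alpha_0$, then
\begin{equation}\label{eq:expansion}
 \Prob(o_x)=B\sum_{c\in\mathcal C}(-1)^{x\cdot c_{\rm free}}\,(1+\varepsilon_c)\,
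 \omega^{\nu(c)}\prod_{i:\,c_i=1}\rho_i ,
\end{equation}
where $|\varepsilon_c|\le2^{N^2}t$ and $\varepsilon_c$ does not depend on $x$. Moreover $B\ge2^{-N}$, each $o_x$ has probability at least $B-Nt$, and every other outcome has probability at most $(1-c_0)B+Nt$ for an absolute $c_0>0$.
\end{lemma}

\begin{proof}
\emph{Parity.} Let $Z$ list the coordinates at all large hubs. Given $Z$, the components are independent. Split each kernel as $F=F^0+F^1$, its even and odd parts in the first argument. By Lemma~\ref{lem:constants}, $F^0$ is even in every argument and $F^1$ is odd in every argument. The $l$th unbiased terminal contributes $F^0+(-1)^{x_l}F^1$. Expand the product, and call a component \emph{active} in a term if it contributes $F^1$. The term has expectation zero unless every coordinate of $Z$ occurs in an even number of active components.

A horizontal coordinate in a row occurs in exactly two components, one on each side of its hub. Hence each row is wholly active or wholly inactive. Let $c_i=1$ for the active rows. A vertical coordinate occurs in the vertical wires at its hub and in at most one diamond. Going up column $2j-1$ or $2j$, we find that the two wires between rows $i$ and $i+1$ are active exactly when $\sum_{l\le i}c_lA_{lj}=1$. At the top, the full sum must vanish. The surviving terms thus correspond to the words $c\in\mathcal C$, and the term of $c$ has $\nu(c)$ active vertical wires. It depends on $x$ only through the sign $(-1)^{x\cdot c_{\rm free}}$.

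\emph{Size of a term.} A function that is odd in every argument equals the product of its arguments times an average of its mixed derivative over a box. An active component therefore contributes $F(0)$ times its weight times the product of its coordinates times $1+O(t\|Z\|)$. An inactive one contributes $F(0)(1+O(t\|Z\|))$. Each coordinate occurs in at most three components, hence in zero or two active ones. The product of all the coordinates is thus a product of squares of independent standard normal variables, and has expectation one. Since $Z$ has at most $2N$ entries, the relative error is at most $t\,\E(1+C\|Z\|)^{5N}=tN^{O(N)}$ for an absolute $C$. This proves \eqref{eq:expansion}.

\emph{Other outcomes.} Set all strengths at large hubs to zero. The components become independent, and every $o_x$ has probability $B$. By Lemma~\ref{lem:constants} and $\theta>0$, every other outcome has probability at most $(1-c_0)B$. In particular $B\ge2^{-N}$. Restoring the strengths changes each test with probability at most $t$, because its variable $W$ has density below $1/2$.
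\end{proof}

We cannot evaluate the term $c=0$ to the accuracy of the other terms. It does not depend on $x$, however, and it will serve as $p_0$.

\subsection{A code whose dominant words are computations}

We use the observation, central to~\cite{ak}, that matrices of rank at least two have large weight in a tensor code.

\begin{lemma}\label{lem:code}
Given $Q$, one can construct in polynomial time a matrix $A$, integers $h,a,\nu_0$, a set of \emph{heavy} rows, and among the other rows $k$ free rows and one \emph{sign row}, with the following properties.
\begin{enumerate}
\item Every nonzero word of $\mathcal C$ has at least $h$ ones in heavy rows.
\item The words with exactly $h$ are in bijection with the triples $(\xi,x',y)$, where $\xi\in\{0,1\}^k$ and $(x',y)$ is an input of $Q$.
\item The word of $(\xi,x',y)$ has $a$ ones outside the heavy rows, $\nu(c)=\nu_0$ and $c_{\rm free}=\xi$. Its entry in the sign row is $\xi\cdot x'+Q(x',y)$.
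\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Linearizing the circuit.} Take a NAND circuit computing $\xi\cdot x'+Q(x',y)$ over $\F_2$. Number its inputs and gates $1,\ldots,d$, with $\xi$ first and the output last. Let $\mathcal L$ be the space of symmetric matrices $(Y_{ij})_{0\le i,j\le d}$ over $\F_2$ such that $Y_{0i}=Y_{ii}$ for all $i$, and $Y_{ll}=Y_{00}+Y_{ij}$ whenever gate $l$ has inputs $i,j$. A symmetric matrix of rank one has the form $zz^{\mathsf T}$ with $z\ne0$. It lies in $\mathcal L$ exactly when $z_0=1$ and $z_l=1+z_iz_j$ at every gate. The members of rank one thus correspond to the triples $(\xi,x',y)$.

\emph{Heavy rows.} Let $q$ be a power of two with $8d\le q<16d$, and let $\Tr:\F_q\to\F_2$ be the trace. Following~\cite{aghp}, form the multiset
\[
 \mathcal H=\bigl\{(b,\Tr(uv),\Tr(uv^2),\ldots,\Tr(uv^d)):b\in\F_2,\ u,v\in\F_q\bigr\}.
\]
Let $z\ne0$ and let $g$ be uniform in $\mathcal H$. If $z_0=1$, then $g\cdot z=1$ with probability exactly $1/2$. If $z_0=0$, the polynomial $\sum_iz_iv^i$ has at most $d$ roots, so the probability is at least $7/16$.

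The heavy rows are the linear forms $g^{\mathsf T}Yg'$ for $g,g'\in\mathcal H$. If $Y\in\mathcal L$ has rank one, exactly $h=|\mathcal H|^2/4$ of them equal one. If $Y$ has two independent rows $z,z'$, apply the preceding bound to $z$, $z'$ and $z+z'$. Either none or two of their products with $g'$ equal one, so $Yg'\ne0$ with probability at least $\frac32\cdot\frac7{16}$. The fraction of heavy forms equal to one is then at least $\frac32(\frac7{16})^2>\frac14$.

\emph{The remaining rows and the matrix.} Add the forms $Y_{ij}$ and $Y_{ij}+Y_{00}$ for all $i\le j$. Add two more copies of $Y_{00}$ as the first and last rows. The free rows are $Y_{11},\ldots,Y_{kk}$, and the sign row is $Y_{dd}$. The $r$ forms map $\mathcal L$ injectively onto a code $\mathcal C$. When $Y_{00}=1$, each added pair contains exactly one entry equal to one, which gives a common value $a$.

The vector $e_1+e_r$ is orthogonal to $\mathcal C$. As columns of $A$, take $v$ and $v+e_1+e_r$ for each $v$ in a basis of $\mathcal C^\perp$. When $c_1=1$, the partial sums for these two columns are complementary at every $i<r$. This gives a common value $\nu_0$.
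\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Use the network of the matrix from Lemma~\ref{lem:code}. Its number of tests $N$ is polynomial in the size of $Q$ and satisfies $N\ge r,s$. By padding $Q$, we may assume that $N$ exceeds any fixed constant. Put
\[
 t=2^{-3N^2},\qquad \rho=t^{7s},\qquad \tau=\rho^{a+1}t^{3\nu_0},\qquad
 \Omega=\tau^h\rho^a\omega^{\nu_0}.
\]
Since $t^3\le\omega\le1$, we have $\tau\le\rho$ and $\tau^{h+1}\le t\Omega$.

\emph{Row weights.} We give each heavy row the target weight $\tau$, the sign row the target $-\rho$, and every other row the target $\rho$. The actual weight $\rho_i$ is $\pm\alpha_i$ times a power $t^j$ with $j<6s$ times at most $2s+1$ nonzero constants from a fixed list. We can therefore compute a sign and a rational strength $\alpha_i\le t$ for the west terminal so that $\rho_i$ meets its target with relative error at most $t$.

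\emph{The sum.} Let $p_0$ be the contribution of $c=0$ to \eqref{eq:expansion}. The word of $(\xi,x',y)$ contributes
\[
 B\Omega\,(-1)^{\xi\cdot x+\xi\cdot x'+Q(x',y)}
\]
with relative error at most $2^{N^2+1}t$. Any other nonzero word contributes at most $2B\tau^{h+1}\le2tB\Omega$ in absolute value. There are at most $2^N$ words. Summing over $\xi$ removes the terms with $x'\ne x$, so
\[
 \bigl|\Prob(o_x)-p_0-2^kB\Omega f_Q(x)\bigr|\le2^{-N}B\Omega .
\]

\emph{Passing to triangulations.} Compute a rational $\lambda$ that approximates $2^kB\Omega$ with relative error $2^{-2N}$, and apply Lemma~\ref{lem:realize} with $\varepsilon=\lambda/16$. All these numbers have polynomial length. Let $T_x$ be the image of $o_x$. Since $|f_Q|\le2^N$, the last display gives the stated estimate for $p(T_x)$. By Lemma~\ref{lem:expansion}, every $T_x$ is more probable than every type outside this family by at least $c_02^{-N}-2Nt-2\varepsilon$. This exceeds $\lambda$, because $\lambda\le2^{k+1}t$.
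\end{proof}

\section{The complexity of exact and approximate modes}\label{sec:class}

The search problem \textsc{Mode} receives rational centres and a rational $\varepsilon>0$, all in binary, and asks for a type $T$ with $p(T)\ge p_*-\varepsilon$. An exact mode is a valid answer for every $\varepsilon$.

\begin{theorem}\label{thm:main}
For independent standard Gaussian displacements in the plane:
\begin{enumerate}
\item \textsc{Mode} can be solved in $\FP^{\NP^{\PP}}$. Every function in that class can be computed in polynomial time with one call to any solver for \textsc{Mode}, and hence with one call to any solver for exact modes.
\item Computing $p(T)$ within an error $\varepsilon$ given in binary is \#P-hard.
\item Deciding whether $p(T)>p(T')$ for two given types is PP-hard under many-one reductions.
\end{enumerate}
All three lower bounds hold for generic centres.
\end{theorem}

\begin{proof}
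A GapP function is a difference of two \#P functions. This class is closed under polynomially long sums and products, and the languages in PP are the sets $\{g>0\}$ with $g\in\mathrm{GapP}$~\cite{ffk}. If $f(x)$ is the number of solutions of $Q_1(x,\cdot)$ minus that of $Q_2(x,\cdot)$, over a common domain, then
\[
 2f(x)=\sum_y(-1)^{1+Q_1(x,y)}+\sum_y(-1)^{Q_2(x,y)} .
\]
Thus $2f=f_Q$ for a circuit $Q$ constructible in polynomial time, and Theorem~\ref{thm:universal} applies.

\emph{Evaluation and comparison.} Let $g$ be the value of a GapP function on a given input. Take $k=1$, $f(0)=0$ and $f(1)=2g-1$. Then $(p(T_1)-p(T_0))/\lambda$ is within $1/4$ of $4g-2$. Two evaluations with error $\lambda/8$ recover $g$, and $p(T_1)>p(T_0)$ exactly when $g>0$.

\emph{Hardness of search.} With $\varepsilon=\lambda/2$, every valid answer is a type $T_x$ for which $x$ maximizes $f$. It remains to encode an oracle computation in such a maximizer, which we do by Krentel's method~\cite{krentel}. For every language in $\NP^{\PP}$ there is $g\in\mathrm{GapP}$ such that a word $q$ belongs to the language exactly when $g(q,v)=0$ for some $v$ of a prescribed polynomial length~\cite{toran}.

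Consider a clocked polynomial-time machine that makes exactly $m$ queries to this language. Let $x$ list proposed answers $a_1,\ldots,a_m\in\{0,1\}$ and witnesses $v_1,\ldots,v_m$, padded to a common length. Let $q_i$ be the query made after the answers $a_1,\ldots,a_{i-1}$, and put
\[
 f(x)=\sum_{i=1}^ma_i\bigl(2^{m-i}-2^mg(q_i,v_i)^2\bigr).
\]
This is a GapP function of $x$ and the input of the machine. A positive answer with an invalid witness makes $f$ negative, whereas $f(0)=0$. Among the lists whose positive answers all have valid witnesses, the true answers are lexicographically largest. Every maximizer therefore contains the true answers, and they determine the output of the machine.

\emph{Membership.} We may assume $\varepsilon<1$. Apply Lemma~\ref{lem:round} with $n^42^{-\ell}\le\varepsilon/2$, and let $\chi(T)$ count the bit strings that give $T$. This is a \#P function. Whether some $T$ with a given prefix has $\chi(T)\ge j$ is thus a question in $\NP^{\PP}$. Binary search on $j$, followed by prefix search, finds a maximizer of $\chi$. Its probability is at least $p_*-\varepsilon$.
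\end{proof}

Relative approximation needs much less power. We use replication, which is also used for marginal MAP inference with NP oracles~\cite{xue}.

\begin{proposition}\label{prop:oracle}
For $0<\varepsilon<1$, a randomized algorithm with an NP oracle returns a type with $p(T)\ge(1-\varepsilon)p_*$ with probability at least $2/3$, in time polynomial in the input length and $1/\varepsilon$.
\end{proposition}

\begin{proof}
There are at most $2^{n^3}$ types, so $p_*\ge2^{-n^3}$. Apply Lemma~\ref{lem:round} with error at most $\varepsilon2^{-n^3}/4$, and define $\chi$ as above. It suffices to find $T$ with $\chi(T)\ge(1-\varepsilon/2)\max\chi$. Put $j=\lceil2(n^3+3)/\varepsilon\rceil$. The $j$-tuples of bit strings that all give one type can be recognized in polynomial time, so an NP oracle allows us to sample them almost uniformly~\cite{jvv}. A uniform tuple gives $T$ with probability proportional to $\chi(T)^j$. The types below the required threshold therefore have total probability at most $2^{n^3}e^{-j\varepsilon/2}\le e^{-3}$.
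\end{proof}

\section{Conclusion}

For Gaussian sites with a common variance, the most likely Delaunay triangulation is found by sorting on the line. In the plane, finding it to a prescribed number of bits is as hard as maximizing an arbitrary counting function, and no harder. Approximating its probability within $1-1/\poly(n)$ needs only an NP oracle, and the factor $2^{-O(n)}$ needs only one sample.

Three questions remain. Is the factor $2^{-\epsilon n}$ attainable in polynomial time for every $\epsilon>0$? Can one decide whether two types have exactly equal probabilities? Our upper bound takes the accuracy as input and does not address such ties. Finally, our network needs a two-dimensional arrangement of cells, which the boundary of a convex polygon does not provide. De Castro's question about the most probable planar hull under a common variance is still open.

\end{document}
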